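\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm,fullpage,hyperref,booktabs}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\SetKwProg{Procedure}{Procedure}{}{}
\allowdisplaybreaks

\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\EMW}{\mathrm{EM}_{\mathrm{w}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\XOR}{\mathrm{XOR}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\clip}{\mathrm{clip}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}

\title{A Dichotomy for Lipschitz Continuous Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lipschitz constant of an algorithm measures how far its output moves when the input weights are perturbed.
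Kumabe and Yoshida gave a $2$-approximation for vertex cover with Lipschitz constant $4$, and noted that their analysis fails for set cover once an element may lie in more than two sets.
We prove that the obstacle is inherent.
Even when every element lies in exactly three sets, every constant-factor approximation algorithm, efficient or not, has Lipschitz constant $\exp(\Omega((\log n/\log\log n)^{1/3}))$ on some instance of size at most $n$.
The Lipschitz constant remains superpolylogarithmic up to approximation ratio $\exp((\log n)^{1/4-o(1)})$.

We then classify all weighted Boolean Min-Ones problems.
If the constraint language is $0$-valid, Horn, or bijunctive, there is a $(2+\epsilon)$-approximation with Lipschitz constant $O(1/\epsilon)$.
For every other language, the lower bound above holds.
Over any finite domain, the lower bound holds for minimum cost constraint satisfaction unless the language has a conservative majority polymorphism.
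The hard instances force every approximate cover to be correlated with the deep layers of a fast Walsh--Hadamard transform of the input.
\end{abstract}

\tableofcontents

\section{Introduction}

The weights given to an optimization algorithm are usually estimates, and revising a solution can be expensive.
A small correction of the weights should therefore cause only a small change in the solution.
Kumabe and Yoshida~\cite{KY23} formalized this requirement as Lipschitz continuity, and in~\cite{KY25} they studied it for covering problems.
For vertex cover they obtained the classical ratio $2$ with Lipschitz constant $4$.
For set cover, all of their Lipschitz constants grow with the instance, even when each element lies in only three sets.

This contrast has no counterpart in classical approximation.
When each element lies in at most $f$ sets, the primal-dual method gives ratio $f$, and its proof is the same for $f=2$ and $f=3$.
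One may thus suspect that the contrast comes from the analysis in~\cite{KY25}.
We show that it comes from the problem.
We also determine exactly which Boolean constraint languages admit a constant approximation ratio together with a Lipschitz constant independent of the instance.

\subsection{Lipschitz Continuity}

An \emph{instance} consists of a finite ground set $J$ and a nonempty family of feasible subsets of $J$.
Given weights $w\in\mathbb{R}_{\geq0}^J$, we seek a feasible set $S$ minimizing $w(S):=\sum_{j\in S}w_j$, and we denote the minimum by $\OPT(w)$.
Two outputs are compared by
\[
 d_{\mathrm w}((S,w),(S',w')):=\|w\circ\bm 1_S-w'\circ\bm 1_{S'}\|_1,
\]
where $\circ$ is the coordinatewise product.
For random sets, $\EMW$ denotes the minimum expectation of $d_{\mathrm w}$ over all couplings.

\begin{Definition}[\cite{KY23,KY25}]
Fix an instance, and let $\mathcal A(w)$ be the output of a randomized algorithm on weights $w$.
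The \emph{Lipschitz constant} of $\mathcal A$ on this instance is
\[
 \sup_{w\neq w'}\frac{\EMW((\mathcal A(w),w),(\mathcal A(w'),w'))}{\|w-w'\|_1}.
\]
The Lipschitz constant \emph{under shared randomness} is obtained by using only the coupling in which both runs receive the same random seed.
\end{Definition}

Our upper bounds hold under shared randomness, and our algorithms always return feasible sets.
Our lower bounds allow arbitrary couplings and unlimited running time.
In the lower bounds, an \emph{$\alpha$-approximation algorithm} is only required to return a set that is feasible with probability at least $1/2$ and has expected weight at most $\alpha\cdot\OPT(w)$.

All the lower bounds have the following form.
The \emph{size} of an instance is its number of sets and elements, of vertices and edges, or of variables and constraints.

\begin{Definition}\label{def:unstable}
A problem is \emph{unstable} if there is $c>0$ with the following property.
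For every sufficiently large $n$ and every $\alpha$ with $2\leq\alpha\leq\exp(c(\log n/\log\log n)^{1/4})$, there is an instance of size at most $n$ on which every $\alpha$-approximation algorithm has Lipschitz constant at least
\[
 \exp(c\,\Lambda(n,\alpha)),\qquad\text{where }\ \Lambda(n,\alpha):=\left(\frac{\log n}{\log\alpha\cdot\log\log n}\right)^{1/3}.
\]
\end{Definition}

For constant or polylogarithmic $\alpha$, this bound is $\exp((\log n)^{1/3-o(1)})$.

\subsection{Our Results}

\begin{table}[t]
\centering
\small
\caption{Known and new bounds. Here $n$ is the instance size, $s$ is the largest set size, and $f$ is the largest number of sets containing an element. The lower bounds are displayed for constant ratios. Definition~\ref{def:unstable} gives the full range.}\label{tab:results}
\begin{tabular}{llll}
\toprule
Problem & Ratio & Lipschitz constant & Reference\\
\midrule
Vertex cover ($f=2$) & $2$ & $4$ & \cite{KY25}\\
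Set cover, $f=3$ & $3+\epsilon$ & $\widetilde O(\epsilon^{-1}\sqrt n)$ & \cite{KY25}\\
\midrule
Min-Ones 2-SAT & $2+\epsilon$ & $13/\epsilon$ & Sec.~\ref{sec:2sat}\\
Bipartite vertex cover & $1+\epsilon$ & $7/\epsilon$ & Sec.~\ref{sec:2sat}\\
Min-Ones, $0$-valid or Horn & $1$ & at most $1$ & Sec.~\ref{sec:boolean}\\
\midrule
Set cover, $f=3$ & any constant & $\geq\exp((\log n)^{1/3-o(1)})$ & Sec.~\ref{sec:three}\\
 & any constant & $\geq\exp((\log s)^{1/2-o(1)})$ & Sec.~\ref{sec:three}\\
Min-Ones, not $0$-valid, Horn, or bijunctive & any constant & $\geq\exp((\log n)^{1/3-o(1)})$ & Sec.~\ref{sec:boolean}\\
MinCostCSP, no conservative majority & any constant & $\geq\exp((\log n)^{1/3-o(1)})$ & Sec.~\ref{sec:domains}\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab:results} lists the results.
The central one is that \emph{set cover is unstable even if every element lies in exactly three sets} (Theorem~\ref{thm:three}).
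These instances have integrality gap at most $3$, yet even ratio $\log^{100}n$ does not permit a polylogarithmic Lipschitz constant.
The proof uses only the probabilities with which individual sets are selected, so the obstruction is already present in the LP relaxation.
It also shows that dominating set is unstable on $3$-degenerate graphs.

A \emph{Boolean constraint language} $\Gamma$ is a finite set of nonempty relations on $\{0,1\}$.
In $\text{Min-Ones}(\Gamma)$, we are given a satisfiable conjunction of constraints from $\Gamma$ and weights on the variables, and we minimize the weight of the variables set to $1$.
The language is \emph{$0$-valid} if each relation contains the all-zero tuple.
It is \emph{Horn} or \emph{bijunctive} if each relation is defined by a Horn formula or by a 2-CNF formula, respectively.
We prove the following dichotomy (Theorem~\ref{thm:dichotomy}):
\begin{quote}
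\emph{If $\Gamma$ is $0$-valid, Horn, or bijunctive, then $\text{Min-Ones}(\Gamma)$ has a polynomial-time $(2+\epsilon)$-approximation with Lipschitz constant $O(1/\epsilon)$. Otherwise it is unstable.}
\end{quote}
In the first two cases the optimal solution does not depend on the weights.
Hence Min-Ones 2-SAT, a mild generalization of vertex cover, is the only nontrivial source of bounded Lipschitz constants among these problems.
No complexity assumption is needed.

The hardness side extends to every finite domain.
The minimum cost constraint satisfaction problem is unstable for every language without a conservative majority polymorphism (Theorem~\ref{thm:domains}).

Two questions remain open.
For $f=3$, we do not determine the growth rate between our lower bound and the $\widetilde O(\sqrt n)$ upper bound of~\cite{KY25}.
For domains with more than two values, we do not classify the languages that have a conservative majority polymorphism.

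\subsection{Proof Overview}

\paragraph{Min-Ones 2-SAT}
The half-integral relaxation is a minimum closure problem on the literals.
We multiply the weights of all positive literals by a single random factor $\lambda\in[1,1+\epsilon]$ and solve this problem exactly.
Raising one weight moves the optimal closure in only one direction.
The weight that moves is therefore controlled by the difference of the $\lambda$-derivatives of two optimal values.
Integrating over $\lambda$ leaves a difference of optimal values, which is at most the size of the perturbation.

\paragraph{Set Cover with Frequency Three}
We write the Walsh--Hadamard transform of a random vector $h\in\{\pm1\}^{4^k}$ as a circuit of depth $3k$ whose gates are equations $\pm g_u\pm g_{u'}\pm g_{u''}=0$.
A deep node of this circuit depends on each input bit with a coefficient that is exponentially small in $k$.
Any function correlated with such a node must have exponentially large total influence.
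Our task is to force this correlation on every approximate cover.

Each gate gives hyperedges on signed nodes.
Three numbers that sum to zero cannot all be negative, so the signed nodes with nonnegative value form a cover.
This alone forces nothing, since taking every vertex costs only a constant factor more.
We therefore pass to the $r$-th tensor power, with an independent input in each coordinate.
A vertex is now an $r$-tuple of signed nodes, and the tuples whose values have a nonnegative sum form a cover.
The weights depend only on the input layer, and we bias them so that this cover is a large-deviation event.
Its relative weight is about $e^{-ra^2}$, for a small parameter $a$.

Running the circuit backward produces a dual solution.
This is a distribution on hyperedges whose vertex marginal tilts every non-input node by $a$ times its value.
It is nonnegative only when $a$ is at most about $1/k$, which is why $r$ is about $k^2$.
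Every cover has constant mass under this marginal.
If we delete the tilt from the deep nodes, then every cheap cover has small mass.
We delete it one coordinate at a time, and one of these steps exhibits the required correlation.

\paragraph{Constraint Languages}
By Post's lattice, every remaining Boolean language expresses either a ternary disjunction or a ternary parity constraint.
The former encodes our hypergraph directly.
The latter encodes it once each vertex is represented by a word of a linear code.
For larger domains, the Baker--Pixley theorem reduces the problem to these two cases.

\subsection{Related Work}

The closest work is~\cite{KY25}, which identifies frequency two as the point on which its vertex cover analysis depends.
Its lower bound for vertex cover concerns exact algorithms.
Gima, Kumabe, and Yoshida~\cite{GKY25} obtained polylogarithmic Lipschitz constants on graphs of bounded treewidth, and a polynomial lower bound for approximating Max-Ones within a ratio close to one.
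Liu et al.~\cite{LVYZ24} studied a pointwise variant through regularized LPs.

\emph{Sensitivity}~\cite{VY21} measures the response to an edit of the instance, such as the deletion of a constraint.
Polynomial lower bounds are known through PCPs~\cite{FY24} and locally testable codes~\cite{YZ26}.
Fleming, Hopkins, and Yoshida~\cite{FHY26} proved such bounds for set cover at ratio $\log^\beta n$ for some $\beta\in(0,1)$, and for dominating set at ratio $(1-\epsilon)\ln\Delta$.
These ratios are below the guarantees of LP rounding, whereas ours may be far above them.
Wang and Yoshida~\cite{WY26} classified Boolean languages by the stability of exact and approximate constraint satisfaction under constraint deletions.
Edits and weight changes behave differently for our problem.
Under edge deletions, a random greedy matching gives a $3$-approximation for unweighted $3$-uniform vertex cover with constant sensitivity~\cite{CHK16}.

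The approximability of Min-Ones was classified by Khanna, Sudan, Trevisan, and Williamson~\cite{KSTW01}.
There, positive clauses of any fixed length admit a constant ratio, so our boundary is different.
For larger domains, DeHaan, Huang, and Lee~\cite{DHL25} showed that a constant ratio in polynomial time requires a near-unanimity polymorphism of some arity unless $\mathrm P=\mathrm{NP}$.
Kozik and \v{Z}ivn\'y~\cite{KZ26} classified the case of a conservative majority.

We use several classical ideas.
Section~\ref{sec:2sat} combines the rounding of Hochbaum et al.~\cite{HMNT93} with the monotonicity of parametric minimizers~\cite{Topkis78,GGT89}.
Covering a tensor power by a threshold on a sum is familiar from support functionals and slice rank~\cite{Strassen91,TS16}.
Averaging a Lipschitz map to expose a linear operator of large norm is a standard route to nonextendability results~\cite{JLS86}, and it motivates our use of the Hadamard transform.

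\subsection{Preliminaries}

Random variables are written in bold.
For $h\in\{\pm1\}^P$ and $i\in P$, let $h^{\oplus i}$ be $h$ with its $i$-th bit flipped.
For functions $\nu,x$ on a finite set, let $\langle\nu,x\rangle:=\sum_v\nu(v)x(v)$.
Let $\clip(y)$ be the point of $[-1,1]$ closest to $y$.
The following covariance bound is standard.

\begin{lemma}\label{lem:covariance}
Let $\bm h$ be uniform on $\{\pm1\}^P$, and let $F,\varphi\colon\{\pm1\}^P\to\mathbb R$.
If $\E\varphi(\bm h)=0$ and $|\varphi(h)-\varphi(h^{\oplus i})|\leq2\gamma$ for all $h$ and $i$, then
\[
 |\E[F(\bm h)\varphi(\bm h)]|\leq\frac\gamma2\sum_{i\in P}\E|F(\bm h)-F(\bm h^{\oplus i})|.
\]
\end{lemma}
\begin{proof}
Order $P$ and reveal the bits one at a time.
The $i$-th martingale difference of $F$ is
$\bm F_i=\frac12\E[F(\bm h)-F(\bm h^{\oplus i})\mid\bm h_{\leq i}]$, and likewise for $\varphi$.
Thus $|\bm\varphi_i|\leq\gamma$.
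By orthogonality, $\E[F(\bm h)\varphi(\bm h)]=\sum_i\E[\bm F_i\bm\varphi_i]$, and Jensen's inequality gives the claim.
\end{proof}

\subsection{Organization}

Section~\ref{sec:2sat} gives the algorithm, and Section~\ref{sec:three} proves the lower bound for frequency three.
These two sections are independent.
Section~\ref{sec:boolean} derives the Boolean dichotomy, and Section~\ref{sec:domains} treats larger domains.

\section{Min-Ones 2-SAT}\label{sec:2sat}

In this section we prove the algorithmic half of the dichotomy.

\begin{theorem}\label{thm:2sat}
For every $\epsilon\in(0,1]$, Min-Ones for satisfiable 2-CNF formulas has a polynomial-time $(2+\epsilon)$-approximation algorithm with Lipschitz constant at most $13/\epsilon$ under shared randomness.
\end{theorem}

\subsection{Stable Closures}

Consider a digraph on $T=T^+\sqcup T^-$.
A set $X\subseteq T$ is \emph{closed} if no arc leaves it.
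For $c\in\mathbb R_{\geq0}^T$ and $\lambda\geq1$, define
\[
 \cost_{\lambda,c}(X):=\lambda\,c(X\cap T^+)+c(T^-\setminus X).
\]
Closed sets are stable under union and intersection, and the cost is modular.
Hence there is a unique inclusion-minimal closed set $X(\lambda,c)$ of minimum cost.
One maximum flow computation finds it~\cite{Picard76}.

\begin{lemma}\label{lem:closure}
Let $\epsilon\in(0,1]$, let $\bm\lambda$ be uniform on $[1,1+\epsilon]$, and let $c'=c+\delta\bm1_t$ with $t\in T$ and $\delta>0$.
Then
\[
 \E\,c'\bigl(X(\bm\lambda,c)\,\triangle\,X(\bm\lambda,c')\bigr)\leq6\delta/\epsilon.
\]
\end{lemma}
\begin{proof}
We first record a monotonicity property.
Suppose $F$ is modular and $G(X)=F(X)+\gamma\,\bm1[t\in X]+\mathrm{const}$ with $\gamma\geq0$.
Let $X_F$ and $X_G$ be the minimal closed minimizers.
Then
\[
 G(X_F\cap X_G)-G(X_G)=G(X_F)-G(X_F\cup X_G)\leq F(X_F)-F(X_F\cup X_G)\leq0,
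\]
so $X_G\subseteq X_F$.

Write $X=X(\lambda,c)$, $X'=X(\lambda,c')$, $A=(X\triangle X')\cap T^+$, and $B=(X\triangle X')\cap T^-$.
Let $\Psi(\lambda)$ be the optimal cost for $c'$ minus the optimal cost for $c$.
Both optimal costs are minima of finitely many affine functions of $\lambda$.
Hence, except at finitely many points,
\[
 \frac{\mathrm d\Psi}{\mathrm d\lambda}=c'(X'\cap T^+)-c(X\cap T^+).
\]

Suppose $t\in T^+$.
Then $X'\subseteq X$ and $0\leq\Psi(\lambda)\leq\lambda\delta$.
We have $c'(A)\leq\delta-\mathrm d\Psi/\mathrm d\lambda$, so $\int_1^{1+\epsilon}c'(A)\,\mathrm d\lambda\leq\epsilon\delta+\Psi(1)\leq2\delta$.
Optimality of $X'$ gives $c'(B)\leq\lambda c'(A)\leq2c'(A)$.
The expectation in the lemma is therefore at most $6\delta/\epsilon$.

Suppose $t\in T^-$.
Then $X\subseteq X'$ and $0\leq\Psi\leq\delta$.
We have $c(A)=\mathrm d\Psi/\mathrm d\lambda$, so $\int_1^{1+\epsilon}c(A)\,\mathrm d\lambda\leq\delta$.
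Optimality of $X$ gives $c(B)\leq2c(A)$.
Thus $c'(X\triangle X')\leq3c(A)+\delta$, whose expectation is at most $4\delta/\epsilon$.
\end{proof}

\subsection{Approximation Ratio}

Let $\phi$ be a 2-CNF formula on variables $V$, with each unit clause written as $\ell\vee\ell$.
Its \emph{implication digraph} has the positive literals as $T^+$ and the negative literals as $T^-$.
Each clause $\ell\vee\ell'$ contributes the arcs $\neg\ell\to\ell'$ and $\neg\ell'\to\ell$.
The procedure is given in Algorithm~\ref{alg:2sat}.

\begin{algorithm}[t]
\caption{Stable approximation for Min-Ones 2-SAT}\label{alg:2sat}
\Procedure{\textsc{MinOnes}$(\phi,w,\epsilon)$}{
 Compute a satisfying assignment $\sigma$ of $\phi$ deterministically, without reading $w$\;
 Set $c_v=c_{\neg v}=w_v$ for every $v\in V$\;
 Draw $\bm\lambda$ uniformly from $[1,1+\epsilon]$, and let $\bm X=X(\bm\lambda,c)$ in the implication digraph\;
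 \For{$v\in V$}{
  \lIf{exactly one of $v,\neg v$ is in $\bm X$}{make that literal true}
  \lElse{give $v$ the value $\sigma(v)$}
 }
 \Return the set $\bm S$ of true variables\;
}
\end{algorithm}

\begin{lemma}\label{lem:2sat-ratio}
The output satisfies $\phi$ and has weight at most $(2+\epsilon)\OPT(w)$.
\end{lemma}
\begin{proof}
Call a variable \emph{decided} if exactly one of its literals is in $\bm X$.
Consider a clause $\ell\vee\ell'$.
If neither variable is decided, then $\sigma$ satisfies the clause.
Otherwise, we may assume that the variable of $\ell$ is decided.
If $\ell\in\bm X$, the clause is satisfied.
If $\neg\ell\in\bm X$ and $\ell\notin\bm X$, closedness gives $\ell'\in\bm X$ and $\neg\ell'\notin\bm X$, so $\ell'$ is true.

Every $v\in\bm S$ satisfies $v\in\bm X$ or $\neg v\notin\bm X$, so $w(\bm S)\leq\cost_{\bm\lambda,c}(\bm X)$.
The true literals of an optimal assignment form a closed set of cost $(1+\bm\lambda)\OPT(w)$.
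\end{proof}

\subsection{Lipschitz Continuity}

\begin{proof}[Proof of Theorem~\ref{thm:2sat}]
By Lemma~\ref{lem:2sat-ratio}, only the Lipschitz constant remains.
By the triangle inequality, it suffices to consider $w'=w+\delta\bm1_u$ with $\delta>0$.
Raise $c_u$ and then $c_{\neg u}$ by $\delta$, keeping $\bm\lambda$ fixed.
The value of a variable changes only if one of its literals enters or leaves the closure in one of the two steps.
Two applications of Lemma~\ref{lem:closure} give $\E\,w(\bm S\triangle\bm S')\leq12\delta/\epsilon$.
Finally, $d_{\mathrm w}((\bm S,w),(\bm S',w'))\leq w(\bm S\triangle\bm S')+\delta$.
\end{proof}

\begin{corollary}
For every $\epsilon\in(0,1]$, bipartite vertex cover has a polynomial-time $(1+\epsilon)$-approximation algorithm with Lipschitz constant at most $7/\epsilon$ under shared randomness.
\end{corollary}
\begin{proof}
Let $T^+$ and $T^-$ be the two sides, and direct all edges from $T^-$ to $T^+$.
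A set $X$ is closed exactly when $(X\cap T^+)\cup(T^-\setminus X)$ is a vertex cover.
Return the cover corresponding to $X(\bm\lambda,w)$, and apply Lemma~\ref{lem:closure} once.
\end{proof}

\section{Set Cover with Frequency Three}\label{sec:three}

This section proves our main lower bound.

\begin{theorem}\label{thm:three}
Set cover is unstable on instances in which every element lies in exactly three sets.
Moreover, there is $c>0$ such that, for all sufficiently large $s$ and all $2\leq\alpha\leq\exp(c(\log s/\log\log s)^{1/3})$, there is such an instance with sets of size at most $s$ on which every $\alpha$-approximation algorithm has Lipschitz constant at least
\[
 \exp\left(c\sqrt{\frac{\log s}{\log\alpha\cdot\log\log s}}\right).
\]
\end{theorem}

We regard the sets as the vertices of a $3$-uniform hypergraph $H$, and the elements as its edges.
Set covers are then vertex covers, and set sizes are degrees.
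For later use, we prove the bound for fractional solutions.

\begin{Definition}
Let $\mathcal W$ be a set of weight vectors on $V(H)$.
An \emph{$(\alpha,L)$-rule} on $\mathcal W$ assigns to each $w\in\mathcal W$ a vector $x^w\in[0,1]^{V(H)}$ such that:
\begin{enumerate}
\item[(R1)] $\sum_{v\in e}x^w_v\geq1$ for every edge $e$;
\item[(R2)] $\sum_vw_vx^w_v\leq\alpha\cdot\OPT(w)$, where $\OPT(w)$ is the minimum weight of a vertex cover;
\item[(R3)] $\sum_{v:\,w_v=w'_v}w_v|x^w_v-x^{w'}_v|\leq L\|w-w'\|_1$ for all $w,w'\in\mathcal W$.
\end{enumerate}
\end{Definition}

\begin{lemma}\label{lem:core}
Let $k$ be a sufficiently large multiple of $5$, and let $2\leq\alpha\leq2^{k/100}$.
There are a $3$-partite $3$-uniform hypergraph $H$ without isolated vertices and a finite set $\mathcal W$ of positive weight vectors, each of total weight $3$, with the following properties:
\begin{itemize}
\item $H$ has maximum degree $\exp(O(k^2\log k\log\alpha))$ and size $\exp(O(k^3\log k\log\alpha))$;
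\item every $(\alpha,L)$-rule on $\mathcal W$ has $L\geq2^{k/10}$.
\end{itemize}
\end{lemma}

Sections~\ref{sec:construction}--\ref{sec:deep} prove Lemma~\ref{lem:core}.
Throughout them we use the parameters
\[
 \beta:=\frac1{\sqrt{40\ln k}},\qquad a:=\frac{\beta}{9k},\qquad r:=\left\lceil\frac{2\ln\alpha+10}{a^2}\right\rceil,\qquad R:=ra^2.
\]
Thus $2\ln\alpha+10\leq R\leq2\ln\alpha+11$ and $r=O(k^2\log k\log\alpha)=O(k^3\log k)$.

\subsection{Construction}\label{sec:construction}

\paragraph{The circuit}
Let $P=\{0,1\}^{2k}$ and $N=|P|=4^k$.
A \emph{node} is a pair $u=(j,i)$ with \emph{layer} $j\in\{0,\ldots,3k\}$ and $i\in P$.
For an input $h\in\{\pm1\}^P$, we define the values $g_u=g_u(h)$ as follows.
The nodes of layer $0$ are the \emph{input nodes}, and $g_{0,i}=h_i$.
Each layer $j=3\ell+b$ with $0\leq\ell<k$ and $b\in\{1,2\}$ is a \emph{butterfly} on bit $p=2\ell+b$:
\[
 g_{j,i}=g_{j-1,\,i[p\leftarrow0]}+(-1)^{i_p}\,g_{j-1,\,i[p\leftarrow1]},
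\]
where $i[p\leftarrow0]$ and $i[p\leftarrow1]$ denote $i$ with bit $p$ overwritten.
Each layer $j>0$ divisible by $3$ is a \emph{halving}: $g_{j,i}=g_{j-1,i}/2$.

Write $g_j=T_jg_{j-1}$ for the vector of values in layer $j$.
Let $\theta_j=1,2,4$ for $j\equiv0,1,2\pmod3$, respectively.
Then
\begin{equation}\label{eq:isometry}
 T_j^\top T_j=(\theta_j/\theta_{j-1})\,I.
\end{equation}
The butterflies act on distinct bits.
Hence $g_{j,i}$ is a linear form in $h$ whose nonzero coefficients are $\pm2^{-\lfloor j/3\rfloor}$, and the squares of these coefficients sum to $\theta_j$.
We call a node \emph{deep} if its layer is at least $3k/5$, and \emph{shallow} otherwise.

Each non-input node $z=(j,i)$ has a \emph{gate}, which is a triple of \emph{slots} $(u_q,c_q)$, $q\in\{1,2,3\}$.
Each slot consists of a node and a sign:
\begin{align*}
 &(z,+1),\quad((j-1,i[p\leftarrow0]),-1),\quad((j-1,i[p\leftarrow1]),-(-1)^{i_p})&&\text{for a butterfly},\\
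 &(z,+1),\quad(z,+1),\quad((j-1,i),-1)&&\text{for a halving}.
\end{align*}
Put $m_j=1$ for a butterfly and $m_j=2$ for a halving.
The linear expression $\sum_qc_qg_{u_q}$ of this gate is then $m_j(g_j-T_jg_{j-1})_i$, which vanishes for every input.

Let $D_j$ be the number of slots occupied by a node of layer $j$.
We have $D_0=D_{3k}=2$, and in the other layers $D_j=4,3,2$ for $j\equiv0,1,2\pmod3$, respectively.
There are $3kN$ gates and $9kN$ slots, so $\pi(j,i):=D_j/(9kN)$ is a probability distribution on nodes.
The input nodes have total probability $\pi_0=2/(9k)=2a/\beta$.
Direct summation gives $\sum_{j<3\ell}D_j\theta_j=18\ell-2$ for $1\leq\ell\leq k$, and $\sum_{j\leq3k}D_j\theta_j=18k$.
Writing $\theta(u)$ for $\theta_j$ when $u$ lies in layer $j$, we obtain
\begin{equation}\label{eq:moments}
 \sum_u\pi(u)\theta(u)=2,\qquad\sum_{u\text{ shallow}}\pi(u)\theta(u)=\frac25-\pi_0.
\end{equation}

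\paragraph{The hypergraph}
Let $B$ be the set of \emph{signed nodes} $(u,\sigma)$, $\sigma\in\{\pm1\}$, and put $\xi_h(u,\sigma):=\sigma g_u(h)$.
For each gate and each $\zeta\in\{\pm1\}$, the three cyclic rotations of
\[
 \bigl((u_1,\zeta c_1),(u_2,\zeta c_2),(u_3,\zeta c_3)\bigr)\in B^3
\]
are \emph{base edges}.
There are $18kN$ base edges, counted with multiplicity.
For every $h$, the values of $\xi_h$ on a base edge sum to zero.

The hypergraph $H$ has vertex set $\{1,2,3\}\times B^r$.
For each sequence $e^1,\ldots,e^r$ of base edges, it has the edge
\[
 \{(q,(e^1_q,\ldots,e^r_q)):q\in\{1,2,3\}\}.
\]
For each $q$, a signed node in layer $j$ is the $q$-th entry of exactly $D_j\leq4$ base edges.
Thus $H$ has no isolated vertices, its degrees are at most $4^r$, and its size is $2^{O(kr)}$.
This proves the first property in Lemma~\ref{lem:core}.

\paragraph{The weights}
For $h\in\{\pm1\}^P$, define a positive probability distribution on $B$ by
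\[
 \omega_h(u,\sigma):=\frac{\pi(u)}2\cdot
 \begin{cases}1-\beta\sigma h_i&\text{if }u=(0,i),\\1&\text{otherwise.}\end{cases}
\]
For $\vec h=(h^1,\ldots,h^r)$, the vertex $(q,v)$ has weight
\[
 w^{\vec h}(q,v):=\prod_{t=1}^r\omega_{h^t}(v_t).
\]
Let $\mathcal W$ be the set of all these vectors.
From now on, $\bm h,\bm h^1,\ldots,\bm h^r$ are independent uniform inputs, and $\vec{\bm h}=(\bm h^1,\ldots,\bm h^r)$.

\subsection{The Optimal Value}

\begin{lemma}\label{lem:opt}
$\E\,\OPT(w^{\vec{\bm h}})\leq3e^{-0.9R}$.
\end{lemma}
\begin{proof}
The sums $\sum_t\xi_{h^t}(v_t)$ at the three vertices of an edge add up to zero.
Hence the vertices at which this sum is nonnegative form a cover.
Bounding the indicator of the cover by $\exp(a\sum_t\xi_{h^t}(v_t))$ gives
\[
 \E\,\OPT(w^{\vec{\bm h}})\leq3\bigl(\E\langle\omega_{\bm h},e^{a\xi_{\bm h}}\rangle\bigr)^r.
\]
Since $g_u$ is a linear form in independent signs,
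\[
 \E\cosh(ag_u(\bm h))\leq e^{a^2\theta(u)/2}\leq1+a^2\theta(u)/2+4a^4.
\]
Using~\eqref{eq:moments}, $\pi_0\beta=2a$, and $a^2\leq1/40$, we get
\[
 \E\langle\omega_{\bm h},e^{a\xi_{\bm h}}\rangle
 =\sum_u\pi(u)\E\cosh(ag_u(\bm h))-\pi_0\beta\sinh a
 \leq1+a^2+4a^4-2a^2\leq e^{-0.9a^2}.\qedhere
\]
\end{proof}

Fix an $(\alpha,L)$-rule on $\mathcal W$.
For $v\in B^r$, let $x_{\vec h}(v)\in[0,1]$ be the average of the values that the rule assigns to $(1,v)$, $(2,v)$, and $(3,v)$ under the weights $w^{\vec h}$.
By (R2) and Lemma~\ref{lem:opt},
\begin{equation}\label{eq:cheap}
 \E\Bigl\langle\bigotimes_t\omega_{\bm h^t},\,x_{\vec{\bm h}}\Bigr\rangle\leq\alpha e^{-0.9R}.
\end{equation}

\subsection{A Dual Solution}

Define the \emph{tilt} of a node by $\tau_u:=(a-\beta)h_i$ if $u=(0,i)$, and by $\tau_u:=ag_u(h)$ otherwise.
Let
\[
 \nu_h(u,\sigma):=\frac{\pi(u)}2\bigl(1+\sigma\,\clip(\tau_u)\bigr).
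\]
This is a probability distribution on $B$.
We show that it is close to the marginal of a distribution on base edges.

\begin{lemma}\label{lem:dual}
For every $h$ there is a distribution on base edges whose three entries have a common marginal $\nu'_h$, and $\E\|\nu'_{\bm h}-\nu_{\bm h}\|_1\leq2k^{-5}$.
\end{lemma}
\begin{proof}
Give the gate of a node $z$ in layer $j\geq1$ the multiplier
\[
 y_z:=\frac{b_j}{m_j}\,g_z,\qquad\text{where }\ b_j:=\frac a{\theta_j}\sum_{\ell=j}^{3k}D_\ell\theta_\ell.
\]
We claim that every node $u$ in layer $j$ satisfies
\begin{equation}\label{eq:flow}
 \sum_{(u,c)}c\,y_z=D_j\tau_u,
\end{equation}
where the sum is over the slots $(u,c)$ occupied by $u$, and $z$ is the gate containing the slot.
As a vector indexed by layer $j$, the left-hand side is $m_jy_j-m_{j+1}T_{j+1}^\top y_{j+1}$.
The first term is absent for $j=0$, and the second is absent for $j=3k$.
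By~\eqref{eq:isometry},
\[
 m_jy_j=\frac a{\theta_j}\Bigl(\sum_{\ell\geq j}D_\ell\theta_\ell\Bigr)g_j,\qquad
 m_{j+1}T_{j+1}^\top y_{j+1}=\frac a{\theta_j}\Bigl(\sum_{\ell>j}D_\ell\theta_\ell\Bigr)g_j.
\]
For $j\geq1$, the difference is $aD_jg_j$.
For $j=0$, it is $-a(18k-2)h=D_0(a-\beta)h$.
This proves~\eqref{eq:flow}.

Give each of the three base edges arising from gate $z$ and sign $\zeta$ the probability
\[
 \frac{1+\zeta\,\clip(y_z)}{18kN}.
\]
These numbers are nonnegative and sum to one.
By cyclic symmetry, the three entries have the same marginal, namely
\[
 \nu'_h(u,\sigma)=\frac{\pi(u)}2+\frac{\sigma}{18kN}\sum_{(u,c)}c\,\clip(y_z).
\]
By~\eqref{eq:flow}, the expressions for $\nu'_h$ and $\nu_h$ agree if all the clippings are removed.
Therefore
\begin{equation}\label{eq:clipping}
 \|\nu'_h-\nu_h\|_1\leq\frac1{3kN}\sum_z|y_z-\clip(y_z)|+\sum_u\pi(u)|\tau_u-\clip(\tau_u)|.
\end{equation}
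Each $y_z$ is a linear form in $h$ whose squared coefficients sum to at most $b_j^2\theta_j\leq(18ka)^2=4\beta^2$.
The same bound holds for each $\tau_u$.
If $\bm Y$ is such a form evaluated at $\bm h$, Hoeffding's inequality gives
\[
 \E|\bm Y-\clip(\bm Y)|\leq\int_1^\infty2e^{-y^2/(8\beta^2)}\,\mathrm dy\leq8\beta^2e^{-1/(8\beta^2)}\leq k^{-5}.
\]
Taking expectations in~\eqref{eq:clipping} completes the proof.
\end{proof}

\begin{lemma}\label{lem:large}
$\E\bigl\langle\bigotimes_t\nu_{\bm h^t},\,x_{\vec{\bm h}}\bigr\rangle\geq1/4$.
\end{lemma}
\begin{proof}
Fix $\vec h$.
Draw $r$ base edges independently, the $t$-th from the distribution that Lemma~\ref{lem:dual} gives for $h^t$.
They determine an edge of $H$ whose vertex in each part has distribution $\bigotimes_t\nu'_{h^t}$.
By (R1), $\langle\bigotimes_t\nu'_{h^t},x_{\vec h}\rangle\geq1/3$.
The $\ell_1$ distance between two product distributions is at most the sum of the distances between their factors.
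Replacing $\nu'$ by $\nu$ therefore loses at most $2rk^{-5}$ in expectation, which is at most $1/12$ for large $k$.
\end{proof}

\subsection{Removing the Deep Layers}\label{sec:deep}

Let $\widetilde\nu_h(u,\sigma)$ equal $\nu_h(u,\sigma)$ if $u$ is shallow, and $\pi(u)/2$ if $u$ is deep.
For a distribution $\nu$ on $B$, write $\chi_h(\nu):=\sum_{b\in B}\nu(b)^2/\omega_h(b)$.

\begin{lemma}\label{lem:chi}
$\E\chi_{\bm h}(\widetilde\nu_{\bm h})\leq1+0.4a^2$ and $\E\chi_{\bm h}(\nu_{\bm h})\leq1+3a^2$.
\end{lemma}
\begin{proof}
A non-input node $u$ contributes $\pi(u)(1+\clip(ag_u)^2)$ if it is tilted, and $\pi(u)$ otherwise.
The expectation of the former is at most $\pi(u)(1+a^2\theta(u))$.
At an input node $u=(0,i)$ there is no clipping, and $\nu_h(u,\sigma)=\omega_h(u,\sigma)+\frac{\pi(u)}2a\sigma h_i$.
Its contribution is
\[
 \pi(u)\Bigl(1+\frac{a^2}{1-\beta^2}\Bigr)\leq\pi(u)\bigl(1+a^2\theta(u)+a^2\bigr).
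\]
By~\eqref{eq:moments}, the two expectations are at most $1+\frac25a^2$ and $1+(2+\pi_0)a^2$, respectively.
\end{proof}

Without the deep tilts, a cheap solution has little mass.

\begin{lemma}\label{lem:small}
$\E\bigl\langle\bigotimes_t\widetilde\nu_{\bm h^t},\,x_{\vec{\bm h}}\bigr\rangle\leq1/12$.
\end{lemma}
\begin{proof}
Apply the Cauchy--Schwarz inequality jointly over $\vec{\bm h}$ and $v\in B^r$.
Since the inputs are independent and $x_{\vec h}^2\leq x_{\vec h}$, the quantity in question is at most
\[
 \bigl(\E\chi_{\bm h}(\widetilde\nu_{\bm h})\bigr)^{r/2}\Bigl(\E\Bigl\langle\bigotimes_t\omega_{\bm h^t},x_{\vec{\bm h}}\Bigr\rangle\Bigr)^{1/2}
 \leq e^{0.2R}\sqrt\alpha\,e^{-0.45R}\leq e^{-2.5}<\frac1{12}.
\]
Here we used Lemma~\ref{lem:chi}, inequality~\eqref{eq:cheap}, and $R\geq2\ln\alpha+10$.
\end{proof}

We now remove the deep tilts one coordinate at a time.
For $t\in\{1,\ldots,r\}$, let
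\[
 \Delta_t:=\E\Bigl\langle\bigotimes_{t'<t}\widetilde\nu_{\bm h^{t'}}\otimes(\nu_{\bm h^t}-\widetilde\nu_{\bm h^t})\otimes\bigotimes_{t'>t}\nu_{\bm h^{t'}},\ x_{\vec{\bm h}}\Bigr\rangle.
\]
The next lemma is the only place where (R3) is used.

\begin{lemma}\label{lem:hybrid}
$\Delta_t^2\leq2a^2e^{3R}\,2^{-k/5}L$ for every $t$.
\end{lemma}
\begin{proof}
First fix all inputs other than $h^t$.
Let $U$ be the set of $v\in B^r$ for which the node of $v_t$ is deep.
For $v\in U$ with $v_t=(u,\sigma)$, define
\[
 W(v):=\frac{\pi(u)}2\prod_{t'\neq t}\omega_{h^{t'}}(v_{t'}),\qquad
 Q(v):=\frac{\pi(u)}2\prod_{t'<t}\widetilde\nu_{h^{t'}}(v_{t'})\prod_{t'>t}\nu_{h^{t'}}(v_{t'}).
\]
Neither quantity depends on $h^t$, and $W(v)$ is the weight of each of the three vertices $(q,v)$.
Write $F_v(h^t):=x_{\vec h}(v)$, and put
\[
 C(v):=\sigma\,\E_{\bm h^t}\bigl[\clip(ag_u(\bm h^t))\,F_v(\bm h^t)\bigr]\in[-1,1].
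\]
Then $\Delta_t=\E\sum_{v\in U}Q(v)C(v)$, where the expectation is over the other inputs.

Flipping bit $i$ of $h^t$ changes $\omega_{h^t}$ by $2\beta\pi(0,i)=4a/N$ in $\ell_1$.
It therefore changes the weight vector on $H$ by $12a/N$, and it does not change the weight of $(q,v)$ for any $v\in U$.
Applying (R3) and averaging over the three parts, we obtain, for every $h^t$ and $i$,
\begin{equation}\label{eq:influence}
 \sum_{v\in U}W(v)\,\bigl|F_v(h^t)-F_v((h^t)^{\oplus i})\bigr|\leq\frac{4aL}N.
\end{equation}
For a deep node $u$, the function $\clip(ag_u)$ is odd, so it has mean zero.
Flipping one bit changes it by at most $2a2^{-k/5}$.
Apply Lemma~\ref{lem:covariance} to each $F_v$ with $\gamma=a2^{-k/5}$, and sum~\eqref{eq:influence} over the $N$ bits.
This gives
\[
 \sum_{v\in U}W(v)C(v)^2\leq\sum_{v\in U}W(v)|C(v)|\leq2a^22^{-k/5}L.
\]

Now average over the other inputs.
By independence and Lemma~\ref{lem:chi},
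\[
 \E\sum_{v\in U}\frac{Q(v)^2}{W(v)}\leq(1+3a^2)^{r-1}\leq e^{3R}.
\]
The lemma follows from the last two displays and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
The sum $\sum_t\Delta_t$ telescopes, and by Lemmas~\ref{lem:large} and~\ref{lem:small} it is at least $1/4-1/12=1/6$.
Hence some $\Delta_t$ is at least $1/(6r)$.
Lemma~\ref{lem:hybrid} gives
\[
 L\geq\frac{2^{k/5}}{72\,rR\,e^{3R}}.
\]
We have $e^{3R}\leq e^{33}\alpha^6\leq e^{33}2^{0.06k}$ and $rR=O(k^4\log k)$.
Thus $L\geq2^{k/10}$ for large $k$.
\end{proof}

\subsection{From Rules to Algorithms}

The following notion lets us transfer Lemma~\ref{lem:core} to all the problems we consider.

\begin{Definition}
An instance with ground set $J$ \emph{encodes} $H$ if $J$ contains pairwise disjoint sets $Z$ and $J_v\neq\emptyset$, $v\in V(H)$, such that:
\begin{enumerate}
\item[(E1)] for every vertex cover $C$ of $H$, some feasible set avoids $Z$ and all $J_v$ with $v\notin C$;
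\item[(E2)] if a feasible set $S$ avoids $Z$, then $\{v:|S\cap J_v|\geq|J_v|/4\}$ is a vertex cover of $H$.
\end{enumerate}
\end{Definition}

\begin{lemma}\label{lem:transfer}
Let $\mathcal W$ be a set of weight vectors on $V(H)$, each of total weight $3$.
An $\alpha$-approximation algorithm with Lipschitz constant $L$ on an instance encoding $H$ yields an $(8\alpha,8L)$-rule on $\mathcal W$.
Consequently, a problem is unstable if every $3$-partite $3$-uniform hypergraph without isolated vertices is encoded by one of its instances of polynomial size.
\end{lemma}
\begin{proof}
For $w\in\mathcal W$, define $\bar w$ to be $w_v/|J_v|$ on $J_v$, to be $3$ on $Z$, and to be zero elsewhere.
Then $\|\bar w-\bar w'\|_1=\|w-w'\|_1$, and (E1) gives $\OPT(\bar w)\leq\OPT(w)$.
Let $p_j$ be the probability that the output on $\bar w$ contains $j$, and set
\[
 x^w_v:=\min\Bigl\{1,\ \frac8{|J_v|}\sum_{j\in J_v}p_j+2\sum_{j\in Z}p_j\Bigr\}.
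\]
By (E2), every feasible $S$ and every edge $e$ satisfy $\sum_{v\in e}(4|S\cap J_v|/|J_v|+|S\cap Z|)\geq1$.
The output is feasible with probability at least $1/2$, so (R1) holds.
Since $\sum_vw_v=3$, we have $\sum_vw_vx^w_v\leq8\sum_j\bar w_jp_j\leq8\alpha\OPT(w)$, which is (R2).
Similarly, if $p'$ denotes the probabilities for $\bar w'$, then
\[
 \sum_{v:\,w_v=w'_v}w_v|x^w_v-x^{w'}_v|\leq8\|\bar w\circ p-\bar w'\circ p'\|_1\leq8L\|w-w'\|_1.
\]
The last step holds because, under every coupling, the expectation of $d_{\mathrm w}$ is at least the distance between the expected vectors.
This proves (R3).

For the second assertion, let $k$ be the largest multiple of $5$ not exceeding $c_1\Lambda(n,\alpha)$, and use Lemma~\ref{lem:core} with ratio $8\alpha$.
As $\log k\leq\log\log n$, the encoding has size $\exp(O(c_1^3\log n))$, which is at most $n$ for a small constant $c_1$.
Put $Y=\log n/\log\log n$.
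If $\log\alpha\leq cY^{1/4}$, then $\Lambda(n,\alpha)\geq c^{-1/3}Y^{1/4}$.
For small enough $c$ and large $n$, it follows that $k$ is large and $8\alpha\leq2^{k/100}$.
Hence $L\geq2^{k/10}/8\geq\exp(c\Lambda(n,\alpha))$.
\end{proof}

The LP-based guarantees in~\cite{KY25} include a small additive constant.
This does not affect the lower bound.
Since $\mathcal W$ is finite and its weights are positive, multiplying all weights by a large number absorbs the additive constant into a factor of two in the ratio.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
A hypergraph encodes itself with $J_v=\{v\}$ and $Z=\emptyset$, so Lemma~\ref{lem:transfer} gives the first assertion.
For the second, repeat the parameter choice above with $k$ the largest multiple of $5$ not exceeding $c_1\sqrt{\log s/(\log\alpha\log\log s)}$.
For small $c_1$, the degree bound in Lemma~\ref{lem:core} is at most $s$.
For small $c$, the assumed range of $\alpha$ ensures that $k$ is large and $8\alpha\leq2^{k/100}$.
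\end{proof}

\begin{corollary}
Minimum weight dominating set is unstable on $3$-degenerate bipartite graphs.
\end{corollary}
\begin{proof}
Take the incidence graph of $H$ and add one vertex adjacent to all of $V(H)$.
This graph is bipartite and $3$-degenerate, and it encodes $H$ with $J_v=\{v\}$ and $Z=E(H)$.
\end{proof}

\section{Boolean Constraint Languages}\label{sec:boolean}

We can now complete the classification.

\begin{theorem}\label{thm:dichotomy}
Let $\Gamma$ be a Boolean constraint language.
\begin{enumerate}
\item If $\Gamma$ is $0$-valid, Horn, or bijunctive, then for every $\epsilon\in(0,1]$, $\text{Min-Ones}(\Gamma)$ has a polynomial-time $(2+\epsilon)$-approximation algorithm with Lipschitz constant at most $13/\epsilon$ under shared randomness.
\item Otherwise, $\text{Min-Ones}(\Gamma)$ is unstable.
\end{enumerate}
\end{theorem}

\subsection{Two Encodings}

Let $\OR_3(x,y,z)$ denote $x\vee y\vee z$, and let $\XOR_3(x,y,z)$ denote $x\oplus y\oplus z=1$.
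The \emph{constants} are the unary relations $\{0\}$ and $\{1\}$.

\begin{lemma}\label{lem:encodings}
Every $3$-uniform hypergraph $H$ without isolated vertices has an encoding of polynomial size by a Min-Ones instance over $\{\OR_3\}$, and one over $\XOR_3$ and the constants.
In both, $Z=\emptyset$ and no variable of any $J_v$ is constrained to be a constant.
\end{lemma}
\begin{proof}
For $\OR_3$, use one variable per vertex and one clause per edge.

For $\XOR_3$, consider a vertex $v$ of degree $d$.
Fix a linear map from $\mathbb F_2^d$ to $\mathbb F_2^{8d}$ that sends every nonzero vector to a word with at least $2d$ ones.
A random linear map fails with probability at most $2^de^{-d}<1$ by Hoeffding's inequality, so such a map exists.
Introduce a variable $y_{v,e}$ for each edge $e\ni v$, and a set $J_v$ of $8d$ further variables.
Require $J_v$ to hold the image of $(y_{v,e})_{e\ni v}$.
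For each edge $e$, require $\bigoplus_{v\in e}y_{v,e}=1$.

The equation $x\oplus y\oplus z=0$ is equivalent to $\exists z'\,(\XOR_3(x,y,z')\wedge\XOR_3(z',z,0))$.
With auxiliary variables for constants and partial sums, all the requirements can thus be written using polynomially many constraints.

Given a vertex cover $C$, choose one vertex $v\in C\cap e$ for each edge $e$, set $y_{v,e}=1$, and set the other $y$-variables to zero.
This extends to a solution satisfying (E1).
Conversely, in every solution each edge contains a vertex $v$ with $(y_{v,e})_{e\ni v}\neq0$.
At least a quarter of $J_v$ is then set to $1$, which gives (E2).
\end{proof}

\subsection{Putting Things Together}

A relation is \emph{pp-definable} from a language if it is defined by an existentially quantified conjunction of constraints from the language and equalities.
An operation is a \emph{polymorphism} if, applied coordinatewise, it preserves every relation of the language.
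Over a finite domain, a nonempty relation is pp-definable exactly when all polymorphisms preserve it~\cite{Geiger68,BKKR69}.
A Boolean language is Horn exactly when $\wedge$ is a polymorphism, and bijunctive exactly when the ternary majority is one~\cite{Schaefer78}.

\begin{lemma}[Consequence of Post's lattice~\cite{Post41}]\label{lem:post}
If a Boolean language contains both constants and is neither Horn nor bijunctive, then it pp-defines $\OR_3$ or $\XOR_3$.
\end{lemma}
\begin{proof}
Its polymorphisms form an idempotent clone containing neither $\wedge$ nor majority.
In the notation of~\cite{BCRV03}, these clones are $\mathrm I_2$, $\mathrm V_2$, $\mathrm L_2$, $\mathrm S_{00}$, $\mathrm S_{02}$, and $\mathrm S_{00}^m$, $\mathrm S_{02}^m$ for $m\geq3$.
The clone $\mathrm L_2$ preserves $\XOR_3$.
All the others are contained in $\mathrm S_{02}^3$, which preserves $\OR_3$.
\end{proof}

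\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
If $\Gamma$ is $0$-valid, return the empty set.
If $\Gamma$ is Horn, return the least solution, found by unit propagation.
Both outputs are optimal and independent of $w$, so the Lipschitz constant is at most one.
If $\Gamma$ is bijunctive, apply Theorem~\ref{thm:2sat}.

In the remaining case, $\Gamma$ and the constants pp-define $\OR_3$ or $\XOR_3$ by Lemma~\ref{lem:post}.
Take the corresponding encoding from Lemma~\ref{lem:encodings}, and replace each ternary constraint by its definition, with fresh auxiliary variables.
Neither relation has a constant coordinate or two coordinates that are always equal.
We can therefore eliminate equalities by substituting for auxiliary variables.
Likewise, we replace all variables constrained to be $0$ or $1$ by two new variables $z_0$ and $z_1$, respectively.

Since $\Gamma$ is not $0$-valid, it has a nonempty relation $\varrho$ that omits the all-zero tuple.
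Choose $(t_1,\ldots,t_\ell)\in\varrho$, add the constraint $\varrho(z_{t_1},\ldots,z_{t_\ell})$, and put $Z=\{z_0\}$.
Given $z_0=0$, this constraint holds exactly when $z_1=1$.
Hence the solutions avoiding $Z$ restrict to precisely the solutions of the original encoding.
We obtain an instance over $\Gamma$ of polynomial size that encodes $H$, and Lemma~\ref{lem:transfer} applies.
\end{proof}

\section{Larger Domains}\label{sec:domains}

Let $\Gamma$ be a finite set of relations over a finite domain $D$.
An instance of $\mathrm{MinCostCSP}(\Gamma)$ is a satisfiable conjunction of constraints from $\Gamma$ on variables $Y$.
Its ground set is $Y\times D$, and its feasible sets are the graphs $\{(y,\sigma(y)):y\in Y\}$ of the satisfying assignments $\sigma$.
A \emph{conservative majority} is a ternary operation that always returns one of its arguments, and returns the repeated value whenever two arguments agree.

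\begin{theorem}\label{thm:domains}
If $\Gamma$ has no conservative majority polymorphism, then $\mathrm{MinCostCSP}(\Gamma)$ is unstable.
\end{theorem}

Let $\Gamma^*$ consist of $\Gamma$ and all nonempty unary relations.
Its polymorphisms are the conservative polymorphisms of $\Gamma$, so it has no majority polymorphism.
We use the Baker--Pixley theorem~\cite{BP75,JCC98} in the following form: a language over a finite domain has a majority polymorphism if and only if every relation pp-definable from it is the conjunction of its projections to at most two coordinates.

\begin{lemma}\label{lem:sorts}
Under the hypothesis of Theorem~\ref{thm:domains}, there are two-element sets $A_1,A_2,A_3\subseteq D$, each with its elements named $0$ and $1$, such that $\Gamma^*$ pp-defines either $\OR_3$ on $A_1\times A_2\times A_3$ or $\XOR_3$ on $A_1^3$.
\end{lemma}
\begin{proof}
Take a pp-definable relation of least arity that is not the conjunction of its projections to at most two coordinates.
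Its arity is at least three.
Let $(a_q)_q$ be a tuple outside it that is consistent with all those projections.
By minimality, for each $q$ we can replace $a_q$ by some $b_q\neq a_q$ and obtain a tuple of the relation.
Fix each coordinate $q>3$ to $a_q$.
For $q\leq3$, restrict coordinate $q$ to $A_q=\{a_q,b_q\}$, naming $a_q$ as $0$ and $b_q$ as $1$.
This defines a ternary relation $\varrho$ containing $100$, $010$, and $001$, but not $000$.
If $\varrho=\OR_3$, we are done.

Call a pair of coordinates \emph{linked} if the relation $\{01,10\}$ between their sets is pp-definable.
If $110\notin\varrho$, fixing $x_3=0$ links coordinates $1$ and $2$, and the same holds for the other pairs.
If $\varrho$ contains $110$, $101$, and $011$ but not $111$, then fixing $x_3=0$ and $x_3=1$ gives $x_1\vee x_2$ and $\neg x_1\vee\neg x_2$.
In this case all pairs are linked.

Suppose at least two pairs are linked.
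The links are definable bijections, so we can transport $\varrho$ to a relation on $A_1^3$.
This relation omits a tuple but contains its three Hamming neighbors, so majority does not preserve it.
Majority is composed from $\wedge$ and $\vee$, so one of these does not preserve it either.
After exchanging the names in $A_1$ if necessary, the relation is neither Horn nor bijunctive.
Lemma~\ref{lem:post} then defines $\OR_3$ or $\XOR_3$ on $A_1^3$.

The only case left, up to symmetry, is $110\notin\varrho$ and $101,011\in\varrho$.
Fixing one coordinate to $0$ defines $x_1\neq x_2$, $x_1\vee x_3$, and $x_2\vee x_3$.
Composing these relations defines the implications $x_1\to y$ and $x_2\to y$ for $y\in A_3$.
Finally,
\[
 \exists x_1,x_2\ \bigl(\varrho(x_1,x_2,y_3)\wedge(x_1\to y_1)\wedge(x_2\to y_2)\bigr)
\]
defines $\OR_3(y_1,y_2,y_3)$ on $A_3^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:domains}]
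Let $H$ be $3$-partite, and take the encoding from Lemma~\ref{lem:encodings} that matches the relation given by Lemma~\ref{lem:sorts}.
In the $\OR_3$ case, the variables of part $q$ range over $A_q$.
In the $\XOR_3$ case, all variables range over $A_1$.
Each variable $y\in J_v$ is now represented by the pair consisting of $y$ and its value named $1$.

Substitute the pp-definitions and eliminate equalities as in the proof of Theorem~\ref{thm:dichotomy}.
Then delete each unary constraint $y\in A$, including those that specify the ranges, and put all pairs $(y,d)$ with $d\notin A$ into $Z$.
The set $Z$ is disjoint from every $J_v$, because the pp-definitions allow each variable of $J_v$ to take the value named $1$.
The solutions avoiding $Z$ restrict to precisely the solutions of the original encoding.
This is an encoding of $H$ over $\Gamma$ of polynomial size, and Lemma~\ref{lem:transfer} finishes the proof.
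\end{proof}

\end{document}
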